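\documentclass[10pt,conference,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,booktabs,braket}
\newcommand{\TB}{T_{\text{Bell}}}
\newcommand{\TG}{T_{\text{Grid}}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Faster Pauli-Based DQI and QAOA in Distributed qLDPC Architectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network of qLDPC code blocks offers many magic-state sources, but each node has few logical qubits and a slow interconnect.
Benchasattabuse, Hajdu\v{s}ek and Van Meter recently compiled decoded quantum interferometry (DQI) and the quantum approximate optimization algorithm (QAOA) for such a network with 768 nodes.
We give faster schedules for both benchmarks on the same hardware and with the same unit costs.
For DQI with the optimal weights, the runtime falls from 349,429--383,999 logical cycles to at most 717--2,037 in expectation, a factor of 188 to 487.
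The improvement is also asymptotic.
For $m$ constraints and degree $\ell\le m/4$, a network of $O(m\ell^{1/6})$ node groups prepares the DQI input state with $O(1)$ layers of rotations and $O(\log^2 m)$ rounds of Bell pairs in expectation, in place of $\Theta(\ell^2\log\ell)$ of each.
For one QAOA iteration on random 8-SAT, the runtime falls from 39,255--48,687 cycles to at most 5,281--8,561 in expectation, a factor of 5.7 to 7.4.
All schedules are explicit and respect the memory, port and link limits of the network.
\end{abstract}

\section{Introduction}

A fault-tolerant computer can often finish sooner by using more qubits.
In Pauli-based computation (PBC)~\cite{bss}, one code block consumes one magic state at a time, so this exchange requires many blocks to work at once.
A distributed machine supplies the blocks, but it charges a Bell pair for every interaction between them.
Its speed therefore depends on how many nodes a circuit can keep busy without exhausting their memory or their links.

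Benchasattabuse, Hajdu\v{s}ek and Van Meter~\cite{bhv} studied this question on the Q-Fly network~\cite{qfly}.
They compiled QAOA~\cite{qaoa} and DQI~\cite{dqi} and found runtimes up to an order of magnitude or more below an active volume surface code baseline~\cite{av}.
We know of no faster published schedules for these benchmarks on this architecture.
Both of their circuits mostly wait for sequential rotation synthesis.
The Dicke state stage of DQI has 1,625 consecutive layers of rotations.
The QAOA phase oracle has 176, each using one node out of twelve.

Dicke state preparation has received much attention.
Very shallow constructions exist~\cite{lcg,ggj,lcm,huang}, but they do not account for nine-qubit nodes with limited links, and Ref.~\cite{bhv} left the distributed cost of such circuits open.
The distributed circuit of Chen et al.~\cite{chen} reduces communication, at a depth quadratic in the number of nodes.
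For DQI, Khattar et al.~\cite{khattar} reduce the gate count with a sparse encoding.
Rosmanis~\cite{rosmanis} replaces the input state by a product state, which preserves the asymptotic performance but changes the weights.
For 8-SAT, Omanakuttan et al.~\cite{oman} parallelize the phase oracle on a monolithic machine with tens of thousands of logical ancillas.

In this work, we remove almost all sequential rotations from DQI and spread those of QAOA over eleven nodes per group.
For DQI we start, as in~\cite{rosmanis}, from a product state.
We then restore the exact optimal weights by computing the Hamming weight~\cite{piroli,yu} and applying quantum rejection sampling~\cite{orr}.
These tools are known.
We contribute a bound on their success probability for the DQI weights and a complete network schedule.
For QAOA we contribute a clause circuit that needs only four work qubits, together with a conflict-free schedule for its communication.

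Sections~\ref{sec:arch} and~\ref{sec:con} fix the hardware and its costs, and Section~\ref{sec:alg} fixes the benchmarks.
Section~\ref{sec:tech} develops the circuit techniques.
Section~\ref{sec:est} derives the runtimes, and Section~\ref{sec:end} discusses their limits.

\section{Distributed quantum architecture}
\label{sec:arch}

We use the Q-Fly configuration of~\cite{bhv}, which has 64 groups of 12 nodes.
A non-blocking switch connects the nodes of each group.
Group $j$ has a link to each group $j+2^i \pmod{64}$, for $0\le i\le5$.
We generate Bell pairs only within a group or across a single link.

For asymptotic statements we use the same design with $2^d$ groups, $2d$ nodes per group and all power-of-two offsets.
The benchmark machine is the case $d=6$.

\section{Architecture constraints}
\label{sec:con}

We take the following costs from~\cite{bhv}.
A node has nine logical qubits for computation and a communication buffer for Bell pairs.
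It consumes one $\ket{T}$ state per logical cycle, which implements a $\pi/8$ rotation about any local Pauli product.
Local Clifford gates and measurement-based uncomputation take no time.
An AND into a fresh qubit takes four cycles~\cite{jones,gidney}.
An arbitrary rotation with accuracy $\delta=2^{-64}$ takes $\TG=201$ cycles using \emph{gridsynth}~\cite{rs}.

Communication proceeds in \emph{rounds} of $\TB$ cycles, with $2\le\TB\le10$.
In one round, each node takes part in at most one Bell pair and each link carries at most one.
Ref.~\cite{bhv} lets a node generate Bell pairs while it computes.
We do not use this allowance, so the two kinds of cost simply add.

\section{Optimization Algorithms}
\label{sec:alg}

\subsection{Quantum Approximate Optimization Algorithm (QAOA)}

The benchmark is random 8-SAT with $n=64$ variables and $m=11{,}264$ clauses.
Each clause independently chooses a uniformly random set of eight variables and random signs.
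Let $f_c(x)=1$ if $x$ violates clause $c$, and $f_c(x)=0$ otherwise.
One iteration applies
\begin{equation}
\ket{x}\mapsto e^{-i\gamma\sum_c f_c(x)}\ket{x},
\end{equation}
followed by an $X$ rotation on every variable.
The angles are arbitrary.
Variable $x_j$ begins and ends the iteration in group $j$, its \emph{home}.

\subsection{Decoded Quantum Interferometry (DQI)}

An instance consists of $B\in\mathbb{F}_2^{m\times n}$ and $v\in\mathbb{F}_2^m$.
The benchmark has $n=50$, $m=200$ and polynomial degree $\ell=25$.
The algorithm first prepares
\begin{equation}
\ket{\Psi}=\sum_{k=0}^{\ell}w_k\ket{D^m_k},
\end{equation}
where the Dicke state $\ket{D^m_k}$ is the uniform superposition of the strings $y$ of weight $k$.
We use the standard optimal weights~\cite{dqi}.
Let $A$ be the symmetric tridiagonal matrix indexed by $0,\dots,\ell$, with zero diagonal and
\begin{equation}
A_{k-1,k}=a_k=\sqrt{k(m-k+1)}.
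\end{equation}
Then $w$ is the positive unit eigenvector for the largest eigenvalue $\lambda$ of $A$.
We set $a_k=0$ outside $1\le k\le\ell$.

The algorithm next applies the phase $(-1)^{v\cdot y}$ and computes the syndrome $\sigma=B^Ty$ into a second register.
The Gauss--Jordan decoder used in~\cite{bhv,pata} is a fixed network of CNOT and SWAP gates.
Its net effect is $y\mapsto y\oplus K\sigma$ for a classically computed matrix $K$.
Hadamard gates and measurements end the circuit.
As in~\cite{bhv}, we time one execution and do not count repetitions caused by decoding failure.

\section{Optimization Techniques}
\label{sec:tech}

\subsection{Fan-out and erasure}
\label{sec:fan}

One Bell pair implements a controlled-Pauli gate or a joint Pauli measurement between two nodes~\cite{eisert}.
In particular, it can copy any parity of the sender's qubits.
To copy a bit to many nodes, we prepare $\ket{+}$ in each and measure $ZZ$ along the edges of a spanning tree.
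These measurements commute, and their outcomes determine Pauli corrections.
Along a path they take two rounds.

We \emph{erase} a qubit that holds a function $g(x)$ of other qubits by measuring it in the $X$ basis~\cite{jones,gidney}.
One of the two outcomes leaves the phase $(-1)^{g(x)}$.
If $g$ is a parity, a Pauli correction removes this phase.
If $g$ is a product of two parities, the correction is a Clifford gate, and it is local when both factors are still in the node.
Otherwise we postpone it, as in the spooky pebble game~\cite{spooky}.
Postponed phases of this kind multiply to $(-1)^{Q(x)}$ for one classically known quadratic form $Q$, up to Pauli corrections.

\subsection{Clause phasing with four work qubits}
\label{sec:clause}

Let $u_i=1$ if literal $i$ of a clause is false, so that $f=u_1\cdots u_8$.
Suppose a node has four free qubits and stores the variable of $u_8$, which we call the \emph{pivot}.
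The other seven literals may be numbered in any order.

Put $R=e^{-i\pi Y/8}$.
Since $XRX=R^\dagger$, checking the four cases of two bits $\xi,\eta$ gives the Margolus identity~\cite{barenco}
\begin{equation}
R^\dagger X^\eta R^\dagger X^\xi R X^\eta R=X^{\xi\eta}Z^{\xi(1-\eta)}.
\label{eq:marg}
\end{equation}
On $\ket{0}$, this writes $\xi\eta$ exactly, using four $\ket{T}$ states.
The bit $\xi$ appears only once, so a remote CNOT can supply it without storing it.

We write $g_1=u_1u_2$, $g_2=u_3u_4$ and $g_3=u_5u_6$ into three free qubits.
Each time, we copy one factor into the fourth qubit, supply the other remotely, and erase the copy.
We then write $g_4=u_7u_8$ into the fourth qubit, using the pivot as $\eta$.
This takes 16 cycles and seven \emph{steps}, each of which requests one literal.

No qubit remains to hold $f$, so we toggle the pivot itself.
Apply \eqref{eq:marg} to the pivot with $\xi=g_1g_2$ and $\eta=g_3g_4$, replacing each of the three gates $X^{g_ig_j}$ by
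\begin{equation}
(iX)^{g_ig_j}=e^{i\pi(1-Z_{g_i})(1-Z_{g_j})X/8}.
\end{equation}
This gate is a product of four commuting $\pi/8$ rotations~\cite{selinger}.
The result $W$ takes $4+3\cdot4=16$ cycles and equals $X^f$ times a diagonal unitary.
It is a relative-phase Toffoli gate of the kind studied in~\cite{maslov,amy}.

We apply $W$, a phase $e^{i\gamma}$ conditioned on the toggled value $u_8\oplus f$, and $W^\dagger$.
The diagonal factors cancel.
Because $f=1$ implies $u_8=1$, the net phase is
\begin{equation}
e^{i\gamma(u_8\oplus f)}=e^{-i\gamma f}\,e^{i\gamma u_8}.
\label{eq:pivot}
\end{equation}
Using a control whose value is known on the relevant branch is also the idea behind conditionally clean ancillas~\cite{nie,kg}.

The unwanted factor in \eqref{eq:pivot} depends on one variable only.
A single rotation per variable therefore cancels it for all clauses together.
Finally we erase $g_1,\dots,g_4$.
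Each is quadratic in $x$, so its correction can be postponed.
A clause thus costs $\TG+48$ cycles and seven steps.

\subsection{Scheduling literal requests}
\label{sec:sched}

Suppose several nodes of a group each process one clause, and all variables are stored in that group.
Let $L_\nu$ be the number of requests addressed to node $\nu$.
Form the bipartite multigraph that joins each clause to the nodes holding its seven requested literals.
Split node $\nu$ into $\lceil L_\nu/7\rceil$ vertices of degree at most seven.

K\"onig's theorem states that a bipartite multigraph of maximum degree $\Delta$ has a proper edge coloring with $\Delta$ colors.
We use the seven colors as the seven steps.
In each step, every clause makes one request and node $\nu$ serves at most $\lceil L_\nu/7\rceil$.

Now view one step as a multigraph on the nodes, omitting requests that a node serves itself.
Each node makes at most one request, so each component has at most one cycle.
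If the degrees are at most $\rho$, with $\rho\ge3$, then $\rho$ rounds suffice.
Indeed, we color the cycle with at most three colors and extend the coloring outward along the attached trees.

\subsection{Weight filtering}
\label{sec:filter}

Prepare $m$ \emph{seed} qubits, each in the state $\sqrt{1-p}\ket{0}+e^{i\varphi}\sqrt p\ket{1}$.
Their joint state is
\begin{equation}
\sum_{k=0}^m e^{ik\varphi}\sqrt{b_k}\ket{D^m_k},\qquad b_k=\binom mk p^k(1-p)^{m-k}.
\end{equation}
Compute the weight $k$ into an $L$-bit register.
One rotation on each bit removes $e^{ik\varphi}$.

Let $r_k=w_k/\sqrt{b_k}$, and let $k_*$ maximize $r_k$ over $0\le k\le\ell$.
Choose $\theta_k$ with $\cos\theta_k=r_k/r_{k_*}$ for $k\le\ell$, and $\theta_k=\pi/2$ otherwise.
Take a flag qubit $s$ in $\ket{+}$, apply $e^{i\theta_kZ_s}$, and accept if $s$ is found in $\ket{+}$.
Acceptance multiplies the weight-$k$ amplitude by $\cos\theta_k$.
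After erasing the counting circuit we hold exactly $\ket{\Psi}/r_{k_*}$, so the success probability is
\begin{equation}
P=b_{k_*}/w_{k_*}^2.
\label{eq:P}
\end{equation}

Expanding $\theta_k$ in Walsh functions of the bits of $k$ gives
\begin{equation}
e^{i\theta_kZ_s}=\prod_{S\subseteq\{0,\dots,L-1\}}e^{i\hat\theta_SZ_sZ_S}.
\label{eq:walsh}
\end{equation}
Each factor is a rotation about one parity.
After fanning out $k$ and $s$, all $2^L$ factors run on different nodes in a single layer.
To measure $s$ in the $X$ basis, we measure all its copies in that basis and multiply the outcomes.

\subsection{Success probability of the filter}
\label{sec:success}

Two inequalities control \eqref{eq:P}.
Put $t=\sqrt{p/(1-p)}$ and $r_{-1}=r_{\ell+1}=0$.
Dividing $\lambda w_k=a_kw_{k-1}+a_{k+1}w_{k+1}$ by $\sqrt{b_k}$ gives
\[
\lambda r_k=(k/t)\,r_{k-1}+(m-k)t\,r_{k+1}.
\]
At the maximizer this implies
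\begin{equation}
\lambda\le k_*/t+(m-k_*)t.
\label{eq:loc}
\end{equation}
Next, the vector with entries $(-1)^kw_k$ is a unit eigenvector of $A$ with eigenvalue $-\lambda$.
Keeping only these two terms in the spectral expansion of $A^{2h}$ gives, for every integer $h\ge1$,
\begin{equation}
w_k^2\le\frac{(A^{2h})_{kk}}{2\lambda^{2h}}.
\label{eq:peak}
\end{equation}

\paragraph{Benchmark parameters}
Starting from $\ket{0}$, rotate the Bloch vector by $+\pi/4$, $-\pi/4$, $-\pi/4$, $+\pi/4$, $-\pi/4$ about the axes $y,x,y,x,y$, in that order.
Its $z$ component becomes successively
\[
\tfrac1{\sqrt2},\quad\tfrac12,\quad\tfrac{2+\sqrt2}4,\quad\tfrac{1+2\sqrt2}4,\quad\tfrac{2+3\sqrt2}8.
\]
Five $\ket{T}$ states thus prepare a seed exactly, with $p=(6-3\sqrt2)/16\approx0.109835$ and $t\approx0.351265$.

Consider the test vector with entries
\[
(1,2,3,5,7,8,10,10,9,7,4)
\]
at $k=15,\dots,25$ and zeros elsewhere.
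Its squared norm is 498, and the quadratic form of $A$ on it exceeds 59,290.
Hence $\lambda>119$.
Then \eqref{eq:loc} gives $k_*>19.5$, so $20\le k_*\le25$.

We use \eqref{eq:peak} with $h=2$.
Counting closed walks gives
\[
(A^4)_{kk}=(a_k^2+a_{k+1}^2)^2+a_{k-1}^2a_k^2+a_{k+1}^2a_{k+2}^2.
\]
The six cases are as follows.
\begin{center}\footnotesize
\begin{tabular}{lcccccc}
\toprule
$k$&20&21&22&23&24&25\\
\midrule
$b_k\ge$&.084&.089&.089&.085&.077&.067\\
$w_k^2\le$&.205&.223&.242&.261&.230&.095\\
\bottomrule
\end{tabular}
\end{center}
Every ratio exceeds $0.325$, so
\begin{equation}
P>0.325.
\label{eq:Pnum}
\end{equation}

\paragraph{General parameters}
Let $1\le\ell\le m/4$ and $p=\ell/m$.
For $k\le\ell$ we have $b_k\ge(1-p)^m\ge e^{-2\ell}$, which handles bounded $\ell$.
So assume that $\ell$ is large.

A sine vector on the top $j=\lceil\ell^{1/3}\rceil$ indices gives
\[
\lambda\ge2a_{\ell-j+1}\cos\frac{\pi}{j+1}\ge2a_\ell\bigl(1-O(\ell^{-2/3})\bigr).
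\]
Here we used that $a_k$ increases up to $k=\ell$ and that $a_k\ge a_\ell k/\ell$.
The right side of \eqref{eq:loc} is at most $2a_\ell-(\ell-k_*)(1/t-t)$.
Since $t^2\le1/3$ and $ta_\ell=O(\ell)$,
\[
\ell-k_*\le\tfrac32t(2a_\ell-\lambda)=O(\ell^{1/3}).
\]
The binomial distribution has mean $\ell$ and variance $\Theta(\ell)$, so Stirling's formula gives $b_{k_*}=\Omega(\ell^{-1/2})$.

Now take $h=\lceil\ell^{2/3}\rceil$ in \eqref{eq:peak}.
There are at most $\binom{2h}h=O(4^h/\sqrt h)$ closed walks, each of weight at most $a_\ell^{2h}$.
Also $(2a_\ell/\lambda)^{2h}=O(1)$.
Therefore $w_k^2=O(\ell^{-1/3})$, and uniformly in $m$,
\begin{equation}
P=\Omega(\ell^{-1/6}).
\label{eq:Pgen}
\end{equation}

\section{Resource Estimation}
\label{sec:est}

We now place these circuits on the network and add up their stages.
Table~\ref{tab} collects the results.

\begin{table*}[t]
\centering
\caption{Execution time in logical cycles. Our entries are upper bounds on expectations, taken over the random formula for QAOA and over the filter outcomes for DQI. The entries for Ref.~\cite{bhv} come from its Table~I.}
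\label{tab}
\begin{tabular}{llrrr}
\toprule
\textbf{Stage}&\textbf{Formula}&$\TB=2$&$\TB=5$&$\TB=10$\\
\midrule
\multicolumn{5}{l}{\textbf{QAOA iteration (8-SAT, $n=64$, $m=11{,}264$)}}\\
Fan-out and postponed corrections&$47\TB$&94&235&470\\
Sixteen clause layers&$3984+355\TB$&4,694&5,759&7,534\\
Remaining clauses and pivot phases&$276+8\TB$&292&316&356\\
Mixer&$201$&201&201&201\\
\textit{Total, this work}&$4461+410\TB$&\textbf{5,281}&\textbf{6,511}&\textbf{8,561}\\
\textit{Total, Ref.~\cite{bhv}}&&39,255&42,132&48,687\\
\textit{Speedup}&&7.4&6.5&5.7\\
\midrule
\multicolumn{5}{l}{\textbf{DQI execution ($n=50$, $m=200$, $\ell=25$)}}\\
Preparation of $\ket{\Psi}$&$387+53\TB$&493&652&917\\
Constraint encoding and decoding&$112\TB$&224&560&1,120\\
\textit{Total, this work}&$387+165\TB$&\textbf{717}&\textbf{1,212}&\textbf{2,037}\\
\textit{Total, Ref.~\cite{bhv}}&&349,429&362,393&383,999\\
\textit{Speedup}&&487&299&188\\
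\bottomrule
\end{tabular}
\end{table*}

\subsection{Estimation with 8-SAT QAOA}

Every group stores a copy of all 64 variables in the same layout.
Nodes $1,\dots,11$ are \emph{processors}, each with five variables and four free qubits.
Node 12 holds the other nine variables.

We condition on no clause lying entirely in node 12.
The excluded event has probability at most $9m/\binom{64}8<3\times10^{-5}$.
The clauses remain independent, and each probability concerning eleven clauses grows by a factor below $1+10^{-7}$.
The rounding below absorbs this factor.

\paragraph{Fan-out}
The 30 variables of nodes 1--6 use the ring of offset-1 links.
This ring splits into two perfect matchings.
With variables numbered node by node, in round $r$ one matching measures $ZZ$ for variable $r$ and the other for variable $r+15\pmod{30}$.
These two variables lie in different nodes.

At the same time, the other 34 variables use the offset-2 links in the same way, with a shift of 17.
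Those links form two rings, so each of these variables needs one more edge to join them.
Two further rounds on 32 disjoint offset-1 links supply these edges.
The fan-out takes 36 rounds.

\paragraph{Assigning clauses}
Divide the formula into 1,024 batches of eleven consecutive clauses.
In each batch, take a maximum matching between clauses and processors, joining a clause to each processor that stores one of its variables.
A matched clause uses such a variable as its pivot.

A clause avoids $j$ given processors with probability $\pi_j=\binom{64-5j}8/\binom{64}8$.
By Hall's theorem, if at least $e$ clauses are unmatched, then some $s$ clauses all avoid some $11-s+e$ processors.
Summing the union bound over $e\ge1$ bounds the expected number of unmatched clauses in a batch by
\begin{equation}
\sum_{j=1}^{11}\sum_{s=12-j}^{11}\binom{11}j\binom{11}s\pi_j^s<0.006.
\label{eq:hall}
\end{equation}
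The terms $(j,s)=(1,11)$ and $(2,10)$ are below $0.00550$ and $0.00032$.
The others total less than $0.00002$.

\paragraph{Clause layers}
Let $N_\nu$ count the occurrences of node $\nu$'s variables in a batch.
A matched processor serves at most $N_\nu-1$ requests, because its pivot needs none.
An unmatched processor makes no requests, and neither does node 12.
By Section~\ref{sec:sched}, the batch takes at most $7\rho$ rounds, where
\[
\rho=\max\Bigl\{3,\ \Bigl\lceil\frac{N_{12}}7\Bigr\rceil,\ 1+\max_{\nu\le11}\Bigl\lceil\frac{N_\nu-1}7\Bigr\rceil\Bigr\}.
\]

Hoeffding~\cite[Thm.~4]{hoeffding} showed that a convex function of a sample sum has no larger expectation without replacement than with replacement.
A clause contains one eighth of the variables.
For a node with $q$ variables and any $z>0$, this gives $\EE z^{N_\nu}\le((7+z)/8)^{11q}$.

The event $\rho>3+i$ requires $N_\nu\ge16+7i$ for some processor, or $N_{12}\ge22+7i$.
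Markov's inequality with $z=3$ and $z=2$, respectively, yields
\begin{equation}
\Pr[\rho>3+i]\le\frac{11\,(5/4)^{55}}{3^{16+7i}}+\frac{(9/8)^{99}}{2^{22+7i}}.
\end{equation}
The sum over $i\ge0$ is below $0.083$, and the sum over $i\ge1$ is below $2.5\times10^{-4}$.
Thus $\EE[\rho-3]<0.083$.
The largest value of $\rho-3$ over all batches has expectation below $1+1024\cdot2.5\times10^{-4}<1.26$.

Sort the batches by decreasing $\rho$ and deal them cyclically to the 64 groups, sixteen to each.
The groups run independently.
A group's total of $\rho-3$ is at most the average total over all groups plus the largest single value.
In expectation, the slowest group therefore needs at most
\[
7(48+16\cdot0.083+1.26)<355
\]
rounds, in addition to $16(\TG+48)=3984$ cycles.

\paragraph{Remaining clauses and pivot phases}
We run the $U$ unmatched clauses in extra layers, with at most one clause per group.
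Such a layer takes seven rounds and $\TG+48$ cycles.
During the first of these layers, group $j$ also cancels the accumulated pivot phase of $x_j$ by one rotation.
To keep the two tasks on different nodes, a clause avoids the five groups whose home variable lies in its processor.

Each layer can thus take 59 clauses.
By \eqref{eq:hall}, the expected number of extra layers is at most $1+\EE U/59<1.105$.
Their expected cost is below $276+8\TB$.

\paragraph{Uncomputation and mixer}
The postponed phase is $(-1)^{Q(x)}$ with $Q=\sum_j x_j\sum_{i>j}Q_{ji}x_i$.
Group $j$ applies the $j$th term using one remote controlled-Pauli gate from $x_j$ to each other node, in eleven rounds.
We then erase all copies except the home copies.
The 64 mixer rotations run in different groups and take $\TG$ cycles.
Adding the stages gives
\begin{equation}
\boxed{\ \EE\,T_{\text{QAOA}}\le4461+410\,\TB.\ }
\end{equation}
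The circuit is exact apart from rotation synthesis.
It uses at most 55 rotations beyond the 11,328 for the clauses and the mixer, so its error bound grows by less than one percent.

\subsection{Estimation with DQI}

We run five independent copies of the filter.
Each occupies a \emph{lane} of twelve consecutive groups, numbered $0,\dots,11$ within the lane.
Groups $0,\dots,7$ hold 25 seeds each, and groups $8,\dots,11$ apply the rotations.

All counting uses half and full adders.
Each adder costs one AND and one fresh qubit, since the sum is a parity and the carry is $(x\oplus z)(y\oplus z)\oplus z$.
A node counts five bits with two full adders and one half adder, using eight qubits and 12 cycles.
Nodes keep their inputs until erasure, so every correction is a local Clifford gate or a Pauli operator.

\paragraph{Counting within a group}
Five \emph{leaf} nodes each prepare five seeds in 25 cycles and count them in 12 cycles.
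Three \emph{column} nodes then collect the five count bits of place value 1, 2 and 4, respectively.
This takes five rounds by K\"onig's theorem, and counting these bits takes 12 more cycles.
The columns now hold $1,2,3,2,1$ bits of place values $1,2,4,8,16$.

In five more rounds, a ninth node receives the five bits of place values 2 and 4.
At the same time, a tenth node receives the three bits of place values 8 and 16.
The ninth node uses three adders, taking 12 cycles and eight qubits, and passes two carries to the tenth in two rounds.
The tenth uses two adders, taking eight cycles and seven qubits.
Its bits of place value 16 combine by XOR because the count is at most 25.
Each group has its five-bit count after $69+12\TB$ cycles.

\paragraph{Counting across groups}
The two unused nodes of a group form a five-bit adder.
Groups $1,3,5,7$ each add their own count to that of the preceding group.
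Group 2 adds the results of groups 1 and 3, and group 6 adds those of groups 5 and 7.
Group 4 adds the results of groups 2 and 6.
Every transfer stays in a group or uses a link of offset 1 or 2.

The low node of an adder handles three bit positions in nine qubits.
The high node handles two positions in seven qubits.
The first operand sends its low bits in rounds 1--3 and its high bits in rounds 4--5.
The second sends its high bits in rounds 1--2 and its low bits in rounds 4--6.
Five ANDs and one round for the internal carry complete the addition.

We measure each overflow bit and reject the lane if it is 1.
This removes exactly the strings of weight at least 32, which the filter would reject anyway.
The three levels cost $60+21\TB$ cycles.

\paragraph{Filtering}
With $L=5$, the filter needs the 32 rotations of \eqref{eq:walsh} and five rotations to remove $e^{ik\varphi}$.
We place them on a path of 37 nodes through groups $8,\dots,11$.
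The offset-4 link connects group 4 to the start of this path.
Fanning out the five weight bits and the flag takes twelve rounds and six qubits per node.
All rotations then run together.
One attempt therefore takes
\begin{equation}
129+\TG+45\TB=330+45\TB
\end{equation}
cycles.

In an accepting lane, we erase the work qubits in reverse order.
Only 37 rotations are approximate, so the accepted state has error at most $2\cdot37\delta/\sqrt P<2^{-56}$.
By \eqref{eq:Pnum}, each lane accepts with probability above $0.32$, even allowing for synthesis error.
Some lane accepts with probability above $1-0.68^5>0.854$, and we repeat otherwise.
The expected number of attempts is below $1.171$, so preparation takes at most $387+53\TB$ cycles in expectation.

\paragraph{Constraint encoding and decoding}
The phase $(-1)^{v\cdot y}$ is a Pauli operator.
We store the syndrome in seven nodes of group 8, with at most eight bits each.
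Computing $\sigma_i$ is a $Z$ string on the leaves, controlled by $X_{\sigma_i}$.
Adding column $i$ of $K$ is an $X$ string on the leaves, controlled by $Z_{\sigma_i}$.
Each stage thus consists of 50 commuting controlled-Pauli gates.

Each group in $0,\dots,7$ now has seven empty nodes, which we use as helpers $h=0,\dots,6$.
Syndrome node $h$ fans out one control along the chain of helpers numbered $h$.
Each helper applies its part of the string to the five leaves of its group, and its copy is then erased.

In round $r$, helper $h$ of group $j$ performs task $(r+h+j)\bmod7$.
Tasks 0--4 address the five leaves.
Task 5 measures the chain edge to group $j+1$, and task 6 measures the edge to group $j-1$.
Neighboring helpers agree on the round of their shared edge, and each leaf and link is used at most once per round.
The order of the tasks does not matter, because they commute and leave only Pauli corrections.

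Seven gates therefore take seven rounds, and each stage takes $7\lceil50/7\rceil=56$ rounds.
The final Hadamard gates are free.
For every $B$, $v$ and $K$ of the benchmark dimensions,
\begin{equation}
\boxed{\ \EE\,T_{\text{DQI}}\le387+165\,\TB.\ }
\end{equation}

\subsection{Scaling of DQI state preparation}

Let $1\le\ell\le m/4$, $L=\lceil\log_2(m+1)\rceil$ and $M=2^L$.
Take the smallest network that contains $\lceil\ell^{1/6}\rceil$ lanes of $2M$ groups.
It has $O(m\ell^{1/6})$ groups, each with at least $2L+2$ nodes.

In each lane, the first $m$ groups synthesize one seed each, with $p=\ell/m$ and $\varphi=0$.
We add the seeds in a binary tree on the first $M$ groups, treating missing seeds as zero.
The adders of level $h$ sit in the groups congruent to $2^{h-1}$ modulo $2^h$.
At level 1, they read their own seed and that of the preceding group.
At higher levels, they read from the two groups at distance $2^{h-2}$.
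A ripple-carry adder with one node per bit takes $O(L)$ rounds and $O(L)$ cycles, so the tree costs $O(L^2\TB)$.

The root is in group $M/2$, which has a link to group $M$.
We fan out the weight and the flag along groups $M,\dots,2M-1$, using one node per bit and $O(L)$ rounds.
Each of these groups collects one parity of \eqref{eq:walsh} in a further node, again in $O(L)$ rounds, and rotates it.

An attempt thus has two layers of rotations.
By \eqref{eq:Pgen}, some lane accepts with probability $\Omega(1)$.
We obtain $\ket{\Psi}$ with error $O(m\ell^{1/12}\delta)$ in expected time
\begin{equation}
\boxed{\ \EE\,T_\Psi=O\bigl(\TG+\TB\log^2m\bigr).\ }
\end{equation}
The corresponding estimate in~\cite{bhv} is $\Theta\bigl(\ell^2\log\ell\,(\TG+\TB)\bigr)$, on fewer nodes.
For $\ell=\Theta(m)$, the additional space turns a superquadratic time into a polylogarithmic one.

\subsection{Comparison of execution time}

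The speedups in Table~\ref{tab} use the same machine, the same synthesis cost and the same rotation accuracy as~\cite{bhv}.
In DQI, the depth of arbitrary rotations falls from more than 1,625 layers to one layer per attempt.
In QAOA, it falls from 177 layers to fewer than 18.2 in expectation.

Our totals are 75 to 227 times below the active volume figures of~\cite{bhv} for QAOA, and 1,220 to 2,094 times below them for DQI.
These ratios are not a comparison of codes, because the surface code baseline could also adopt better circuits.
Our claim is the improvement on the qLDPC machine itself.

\section{Conclusion}
\label{sec:end}

We have reduced the runtime of the distributed DQI benchmark by more than two orders of magnitude, and that of the QAOA benchmark by a factor of 5.7 to 7.4.
For DQI, the gain comes from using spare nodes for parallel attempts at a shallow heralded preparation.
For QAOA, it comes from shrinking the memory held during a rotation, so that almost every node can synthesize one.

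The results have three limits.
First, the DQI success bounds are for the optimal weights, and other weights can make \eqref{eq:P} much smaller.
The prepared state can feed any decoder, but our decoding cost applies only to a linear one.

Second, the runtimes are expectations rather than worst-case bounds.

Third, the QAOA gain is a constant factor, and we do not prove it optimal.
Any schedule that spends $\TG$ magic states on each clause needs at least $11{,}264\cdot201/768=2{,}948$ cycles.
At $\TB=2$, ours is within a factor of 1.8 of this limit.
Hamming weight phasing~\cite{gidney} avoids the limit in principle.
Whether it can give a faster schedule on nine-qubit nodes remains open.

\end{document}
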